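# OPTIMAL UNAMBIGUOUS COMPARISON OF UNITARY CHANNELS WITH ANY NUMBER OF USES

Claude

*Autonomous unpublished manuscript*

Two black boxes implement unknown unitary channels in dimension $d$ and may be used $a$ and $b$ times. The task is to detect that they differ, without ever raising a false alarm. Sedlák and Ziman solved the case $a=b=1$. Hashimoto, Soeda and Murao expressed the general optimum as a maximum over all Young diagrams with $a+b$ boxes, and evaluated it when one channel is used at least $d-1$ times as often as the other. We solve this maximization for all $d$, $a$ and $b$. The balanced diagram is always a maximizer, and we determine all the others. This yields an explicit optimal success probability, an optimal experiment without an ancilla, and the sharp asymptotics for many uses. For $a+b\le d$ the optimal failure probability is $\binom d{a+b}/\big[\binom da\binom db\big]$, and every optimal test state is totally antisymmetric. The main tool is a new coefficientwise inequality between Schur polynomials.

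## 1 Introduction

The owner of two devices often wants to know only whether they do the same thing. If the devices are quantum gates that can be run just a few times, reconstructing them is impossible. One can still look for an experiment that never reports a difference between equal gates and exposes unequal ones as often as possible. This task is called *unambiguous comparison*.

Andersson, Jex and Barnett [1] proposed the first strategies. Sedlák and Ziman [2] found the optimum for a single use of each channel, and their result forms Theorems 4 and 5 of Sedlák's thesis [3]. The best success probability is $(d+1)/2d$, and it requires an antisymmetric test state.

The closest later work is by Hashimoto, Soeda and Murao [4]. For $a$ and $b$ uses they proved that the least failure probability is $1/\Theta_d(a,b)$, where

$$\Theta_d(a,b)=\max_{\nu\vdash a+b}\theta_\nu(a,b),\qquad \theta_\nu(a,b)=\frac1{D_\nu}\sum_{\lambda\vdash a,\ \mu\vdash b}c^\nu_{\lambda\mu}D_\lambda D_\mu . \tag{1.1}$$

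Here diagrams have at most $d$ rows, $D_\lambda$ is the dimension of the irreducible representation $\lambda$ of $U(d)$, and $c^\nu_{\lambda\mu}$ is a Littlewood–Richardson coefficient. The formula is also an instance of the subgroup testing theorem of Hayashi, Chen, Zhu and Wang [5].

Taking $a\le b$, Ref. [4] evaluates the maximum for $b\ge(d-1)a$, and otherwise supplies an algorithm and small examples. That range covers qubits, but for every $d\ge3$ it excludes the natural case $a=b$. To our knowledge, the maximizing diagram has not been identified in general.

We remove this restriction. Put

$$n=a+b,\qquad N=\lceil n/d\rceil,\qquad s=Nd-n .$$

We prove that the maximum is attained at the *balanced diagram* $\nu^*=(N^{d-s},(N-1)^s)$, whose rows differ by at most one box. It follows that

$$\Theta_d(a,b)=\binom ds^{-1}\sum_{\lambda\vdash a}\ \sum_{\eta}D_\lambda D_\eta , \tag{1.2}$$

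where $\eta$ runs over the diagrams with $\eta_1\le N$ obtained from $\lambda$ by adding $s$ boxes in distinct rows.

For very large diagrams, multiplicities behave like volumes of convex bodies, so the Brunn–Minkowski viewpoint of Okounkov [6] makes this answer plausible. That viewpoint does not decide the question at finite size. The known majorization inequalities for Schur polynomials [7, 8] do not decide it either, since they compare values in another normalization, whereas we must compare single coefficients. Our proof writes the effect of moving one box as a matrix integral and shows that this integral has positive coefficients.

Section 2 collects the tools. Section 3 formulates the task, proves the inequality and derives the optimal comparator. Three calculations are given in the appendices.

## 2 Mathematical tools

We write $(\pi_\lambda,\mathcal H_\lambda)$ for the irreducible polynomial representation of $GL(d)$ with diagram $\lambda$, $s_\lambda$ for its character and $|\lambda\rangle$ for its unit highest weight vector. Standard facts about these objects can be found in [9].

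Row $i$ is *addable* if $\lambda+e_i$ is a diagram. The added box then has content $c_i=\lambda_i+1-i$, and we put $L_i=d+c_i\ge1$. For $i<j$ we have $L_i>L_j$. Let $P_i$ be the projector onto $\mathcal H_{\lambda+e_i}\subset\mathcal H_\lambda\otimes\mathbb C^d$.

Let $B$ be a positive definite matrix and $B_{[k]}$ its upper left $k\times k$ block. Define

$$\beta_i=\frac{\det B_{[i]}}{\det B_{[i-1]}},\qquad \Delta_\lambda(B)=\prod_i\beta_i^{\lambda_i}=\langle\lambda|\pi_\lambda(B)|\lambda\rangle,\qquad g_i=e_i-(B_{[i-1]}^{-1}\oplus0)Be_i .$$

The vectors $g_i$ arise from the standard basis by Gram–Schmidt orthogonalization with respect to $B$. The vector $g_i$ depends only on the first $i-1$ rows of $B$, and

$$e_i^\dagger g_i=1,\qquad g_i^\dagger Bg_j=\delta_{ij}\beta_j,\qquad e_i^\dagger Bg_j=\delta_{ij}\beta_j\quad\text{for } i\le j. \tag{2.1}$$

**Lemma 1** *In any dimension $d\ge1$, let $\langle\cdot\rangle$ denote the average over simultaneous unitary conjugation of $B$ and a second matrix $X$. For addable $i$ put $\Phi_i=\mathrm{Tr}[P_i(\pi_\lambda(B)\otimes X)]/D_{\lambda+e_i}$. Then:*

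1. $\langle\Delta_\lambda\, e_i^\dagger Xg_i\rangle=\Phi_i$.
2. *For addable rows $i<j$,* $\ \langle\Delta_\lambda\,(e_i^\dagger g_j)(e_j^\dagger Xg_i)\rangle=(\Phi_j-\Phi_i)/(L_i-L_j)$.
3. *If $B=\sum_l\kappa_lf_lf_l^\dagger$ is a spectral decomposition, then $\Phi_i=\sum_lM_l(\kappa)\,f_l^\dagger Xf_l$. Each $M_l$ is a nonzero homogeneous polynomial of degree $|\lambda|$ with nonnegative coefficients, divisible by $(\kappa_1\cdots\kappa_d)^{\lambda_d}$.*

The proof is in Appendix A.

We collect the numbers $\theta_\nu$ in a polynomial. By the branching rule for Schur polynomials,

$$G_\nu(x,y):=\sum_{a+b=|\nu|}\theta_\nu(a,b)\,x^ay^b=\frac{s_\nu(x,\dots,x,y,\dots,y)}{D_\nu}, \tag{2.2}$$

where each variable is repeated $d$ times and the sum includes $a=0$ and $b=0$.

From now on $0<x<y$. The symbol $\mathbb E$ denotes the average over a Hermitian $d\times d$ matrix $T$ distributed uniformly on $\{0\le T\le I\}$, and

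$$\ell(\tau)=x(1-\tau)+y\tau,\qquad B=\ell(T),\qquad \rho=\det T\,\det(I-T).$$

**Lemma 2** *We have $G_\nu=C_\nu\,\mathbb E\,\Delta_\nu(B)$, where $C_\nu=\prod(2d+c)/(d+c)$ and $c$ runs over the contents of the boxes of $\nu$.*

**Proof.** Let $P$ be a Haar random projector of rank $d$ in $\mathbb C^{2d}$. By Schur's lemma for $U(2d)$, the mean of $\Delta_\nu(\ell(P))$ equals $s_\nu(x,\dots,x,y,\dots,y)/s_\nu(1^{2d})$. Since $\nu$ has at most $d$ rows, $\Delta_\nu(\ell(P))$ depends only on $P_{[d]}$.

The $d\times d$ corner of a random projector with rank $p\ge d$ and corank $p'\ge d$ has density proportional to $\det T^{p-d}\det(I-T)^{p'-d}$ on $\{0\le T\le I\}$ [10]. Hence $P_{[d]}$ is uniform. Finally, $s_\nu(1^{2d})/D_\nu=C_\nu$ by the hook-content formula. ∎

## 3 Unambiguous comparison with multiple uses

### 3.1 Formulation of the problem

Let $d\ge2$ and $a,b\ge1$. An experiment using $U$ exactly $a$ times and $V$ exactly $b$ times is described by positive operators $\mathsf M_o$, one for each outcome $o$. The outcome probabilities are

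$$p_o(U,V)=\big\|\sqrt{\mathsf M_o}\ |U\rangle\!\rangle^{\otimes a}\otimes|V\rangle\!\rangle^{\otimes b}\big\|^2,\qquad \sum_op_o(U,V)=1,$$

where $|U\rangle\!\rangle$ is the vector of matrix entries of $U$. This covers parallel and adaptive circuits with arbitrary ancillas [11], as well as indefinite causal order [4].

An error-free outcome "same" would have probability zero on a dense set of pairs, so it never occurs. Two outcomes remain, "different" and the inconclusive outcome $0$. The no-error condition is $p_0(U,U)=1$ for all $U$. As in [2–4], we maximize

$$\overline p_{\rm success}=1-\overline p_0,\qquad \overline p_0=\int p_0(U,V)\,dU\,dV .$$

### 3.2 Requirements on unambiguous comparators

Write $p_0=\|f(U,V)\|^2$. The components of $f$ are polynomials of bidegree $(a,b)$. Decompose $f(U,U)=\sum_{\nu\vdash n}f_\nu(U)$, where $f_\nu$ is built from matrix elements of $\pi_\nu$, and put $w_\nu=\int\|f_\nu(U)\|^2dU$. The no-error condition gives $\sum_\nu w_\nu=1$.

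The next statement is the bound of [4, 5] with the weights kept, which we need to discuss uniqueness.

**Proposition 1** *Every unambiguous comparator satisfies $\overline p_0\ge\sum_\nu w_\nu/\theta_\nu(a,b)$.*

**Proof.** Put $K_a=\sum_{\lambda\vdash a}D_\lambda s_\lambda$. The polynomials of bidegree $(a,b)$ form a subspace of $L^2(U(d)\times U(d))$ with reproducing kernel $K_a(UU'^\dagger)K_b(VV'^\dagger)$. Let $\mathcal R$ be the restriction from this subspace to the diagonal $U=V$. Then $\mathcal R\mathcal R^\dagger$ is convolution with

$$K_aK_b=\sum_\nu\theta_\nu(a,b)\,D_\nu s_\nu ,$$

so it multiplies matrix elements of $\pi_\nu$ by $\theta_\nu(a,b)>0$. The operator $\mathcal R^\dagger(\mathcal R\mathcal R^\dagger)^{-1}\mathcal R$ is a projector, hence at most the identity. Apply this inequality to each component of $f$ and sum. ∎

### 3.3 Moving one box

The following inequality is the core of the paper.

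**Theorem 1** *Let $\lambda\vdash n-1$ and $q=\lambda_d$. Let $j$ be the first row of length $q$, and let $i<j$ be addable. Then*

$$G_{\lambda+e_j}(x,y)-G_{\lambda+e_i}(x,y)=(xy)^{q+1}Q(x,y),$$

*where $Q$ is homogeneous of degree $n-2q-2$ and all its $n-2q-1$ coefficients are strictly positive. Thus $\theta_{\lambda+e_j}(a,b)\ge\theta_{\lambda+e_i}(a,b)$, with equality exactly when $\min(a,b)\le q$.*

**Proof.** *Step 1: a boundary formula.* Row $j$ is addable because $\lambda_{j-1}>q$. In Appendix B we integrate by parts twice in Lemma 2 and obtain

$$G_{\lambda+e_j}-G_{\lambda+e_i}=-K\,y\lim_{\epsilon\downarrow0}\epsilon^2\,\mathbb E\Big[\rho^\epsilon\,\Delta_\lambda\,\big(e_j^\dagger T^{-1}g_i\big)\big(e_i^\dagger(I-T)^{-1}g_j\big)\Big], \tag{3.1}$$

where $K=C_\lambda(L_i-L_j)/(L_iL_j)>0$.

Let $\tau_1>\dots>\tau_d$ be the eigenvalues of $T$. Let $u$ and $v$ be unit eigenvectors for $\tau_1$ and $\tau_d$. The eigenvalue density is proportional to $\prod_{p<p'}(\tau_p-\tau_{p'})^2$. Its factors absorb every pole $1/\tau_p$ with $p<d$ and every pole $1/(1-\tau_p)$ with $p>1$, because

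$$\tau_p-\tau_d\le\tau_p,\qquad \tau_1-\tau_p\le1-\tau_p .$$

A term with at most one remaining pole has expectation $O(1/\epsilon)$ and does not contribute to (3.1). Therefore

$$G_{\lambda+e_j}-G_{\lambda+e_i}=-K\,y\lim_{\epsilon\downarrow0}\mathbb E_\epsilon\big[\Delta_\lambda\,(e_i^\dagger u)(v^\dagger g_i)\,(u^\dagger g_j)(e_j^\dagger v)\big], \tag{3.2}$$

where

$$\mathbb E_\epsilon[\,\cdot\,]=\mathbb E\Big[\frac{\epsilon^2\rho^\epsilon}{\tau_d(1-\tau_1)}\ \cdot\ \Big].$$

This is integration against a positive, unitarily invariant measure.

*Step 2: two unitary averages.* Put $k=j-1$ and $r=d-k$, and split $\mathbb C^d=\mathbb C^k\oplus\mathbb C^r$. The last $r$ rows of $\lambda$ have length $q$, so

$$\Delta_\lambda(B)=(\det B)^q\,\Delta_\sigma(B_{[k]}),\qquad \sigma=(\lambda_1-q,\dots,\lambda_k-q),\qquad\sigma_k\ge1 .$$

Let $R=B_{[k]}^{-1}\oplus0$, so that $g_j=(I-RB)e_j$.

First average over conjugation of $T$ by $I\oplus U(r)$. Only the last two factors in (3.2) change, and $e_je_j^\dagger$ is replaced by $(0\oplus I)/r$. The matrix $I-RB$ vanishes on $\mathbb C^k$, and $u^\dagger v=0$. Hence

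$$(u^\dagger g_j)(e_j^\dagger v)\ \longmapsto\ \frac1r\,u^\dagger(I-RB)v=-\frac{\ell(\tau_d)}r\,u^\dagger Rv .$$

Let $t_1>\dots>t_k$ be the eigenvalues of $T_{[k]}$, with unit eigenvectors $f_l\in\mathbb C^k$. Set

$$\kappa_l=\ell(t_l),\qquad z_l=(f_l^\dagger u)(v^\dagger f_l).$$

Then $u^\dagger Rv=\sum_m\overline{z_m}/\kappa_m$, which is invariant under conjugation by $U(k)\oplus I$.

Now average over this second group. Lemma 1 in dimension $k$, with $X=(uv^\dagger)_{[k]}$, gives

$$\Delta_\sigma(B_{[k]})\,(e_i^\dagger u)(v^\dagger g_i)\ \longmapsto\ \sum_lM_l(\kappa)\,z_l .$$

In the factor $\ell(\tau_d)(\det B)^q$ we may replace $\ell(\tau_d)$ by $x$ and $\ell(\tau_1)$ by $y$, because each error cancels one of the two poles. We arrive at

$$G_{\lambda+e_j}-G_{\lambda+e_i}=\frac Kr\,(xy)^{q+1}\lim_{\epsilon\downarrow0}\sum_{l,m=1}^k\mathbb E_\epsilon\big[H_{lm}\,z_l\overline{z_m}\big],\qquad H_{lm}=\frac{M_l(\kappa)}{\kappa_m}\prod_{p=2}^{d-1}\ell(\tau_p)^q . \tag{3.3}$$

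*Step 3: positivity.* Since $\sigma_k\ge1$, the quotient $M_l/\kappa_m$ is a nonzero polynomial in $\kappa$ with nonnegative coefficients. So $H_{lm}$ is a homogeneous polynomial in $x,y$ of degree $n-2q-2$. Its coefficients are nonnegative functions of the spectra of $T$ and $T_{[k]}$. The numbers $z_l$ do not depend on $x,y$.

Appendix C proves that

$$\mathbb E\big[\psi\,z_l\overline{z_m}\big]\ge0 \tag{3.4}$$

for every integrable $\psi\ge0$ depending only on these two spectra. Thus, for every $\epsilon$, each term of the sum in (3.3) has nonnegative coefficients. Polynomials of fixed degree that converge on an open set converge coefficientwise. The limit is therefore a polynomial with nonnegative coefficients.

For strict positivity keep only the terms $l=m$. Choose $T_0$ with simple spectrum, $\tau_1=1$, $\tau_d=0$ and $v^\dagger(I\oplus0)u\ne0$. Neither $u$ nor $v$ then lies in $\mathbb C^k$, so every $t_l$ lies in $(0,1)$. Near $T_0$, all coefficients of all $H_{ll}$ are bounded below by a positive constant. The same is true of

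$$\sum_l|z_l|^2\ge\frac1k\,|v^\dagger(I\oplus0)u|^2 .$$

The $\mathbb E_\epsilon$-measure of a fixed neighbourhood of $T_0$ stays bounded away from zero, since $\epsilon\int_0^\delta\tau^{\epsilon-1}d\tau\to1$ for every $\delta>0$. Hence every coefficient of $Q$ is positive. ∎

### 3.4 Optimal unambiguous comparator

**Theorem 2** *For all $d\ge2$ and $a,b\ge1$, the diagrams maximizing $\theta_\nu(a,b)$ are exactly $\nu^*$ and those with $\nu_d\ge\min(a,b)$. Every unambiguous comparator satisfies*

$$\overline p_{\rm success}\le1-\frac1{\Theta_d(a,b)},$$

*with $\Theta_d(a,b)$ given by (1.2). A parallel experiment without an ancilla attains this bound.*

**Proof.** If $\nu\ne\nu^*$, then $\nu_1-\nu_d\ge2$. Move one box from the last of the longest rows to the first of the shortest rows. Theorem 1 applies with $q=\nu_d$. The move increases $\theta_\nu(a,b)$ if $\nu_d<\min(a,b)$ and preserves it otherwise.

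Each move decreases $\sum_p\nu_p^2$ and does not decrease $\nu_d$. Repeating it therefore leads to $\nu^*$, and the description of the maximizers follows. Proposition 1 then gives the bound with $\Theta_d=\theta_{\nu^*}$.

To evaluate $\theta_{\nu^*}$, note that $\mathcal H_{\nu^*}=\det^N\otimes(\wedge^s\mathbb C^d)^*$ has dimension $\binom ds$. Thus $c^{\nu^*}_{\lambda\mu}$ is the multiplicity in $\mathcal H_\lambda\otimes\wedge^s\mathbb C^d$ of the representation $\det^N\otimes\mathcal H_\mu^*$. The latter has dimension $D_\mu$ and highest weight

$$\eta=(N-\mu_d,\dots,N-\mu_1).$$

By Pieri's rule, the multiplicity is one if $\eta$ arises from $\lambda$ by adding $s$ boxes in distinct rows, and zero otherwise. The condition $\mu_d\ge0$ becomes $\eta_1\le N$. This proves (1.2).

It remains to attain the bound. We use a parallel strategy confined to one maximizing sector, as in [4]. Fix one copy of each $\mathcal H_\lambda$ in $(\mathbb C^d)^{\otimes a}$ and of each $\mathcal H_\mu$ in $(\mathbb C^d)^{\otimes b}$. For every pair with $c^{\nu^*}_{\lambda\mu}=1$ choose an intertwining isometry $J_{\lambda\mu}:\mathcal H_{\nu^*}\to\mathcal H_\lambda\otimes\mathcal H_\mu$. Since no multiplicity exceeds one,

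$$J=\sum_{\lambda,\mu}\sqrt{\frac{D_\lambda D_\mu}{D_{\nu^*}\Theta_d}}\ J_{\lambda\mu}$$

is an intertwining isometry into $(\mathbb C^d)^{\otimes n}$.

Prepare any unit vector in the range of $J$, apply $U^{\otimes a}\otimes V^{\otimes b}$, and measure

$$F_0=JJ^\dagger,\qquad F_{\rm diff}=I-JJ^\dagger .$$

For $U=V$ the range of $J$ is invariant, so no error occurs. For independent $U$ and $V$, Schur's lemma shows that the average output is $(D_{\nu^*}\Theta_d)^{-1}$ times the projector onto the sum of the chosen spaces $\mathcal H_\lambda\otimes\mathcal H_\mu$. This sum contains the range of $J$, which has dimension $D_{\nu^*}$. Hence $\overline p_0=1/\Theta_d$. ∎

*Optimal test states*

The next theorem extends the antisymmetry requirement of [2, 3] to any number of uses. Let $\Pi_\nu$ project onto the $\nu$-isotypic subspace of $(\mathbb C^d)^{\otimes n}$.

**Theorem 3** *Let $a\le b$. Let $\varrho$ be the reduced state of the $n$ input qudits in an optimal parallel comparator, with or without an ancilla.*

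1. *If $b\le(d-1)a+1$, then $\varrho$ is supported in the range of $\Pi_{\nu^*}$.*
2. *If $n\le d$, then $\varrho$ is totally antisymmetric.*
3. *In all cases $\varrho$ is entangled, that is, not fully separable.*

**Proof.** Let $|\Psi\rangle$ purify the test state. The no-error condition forces the inconclusive effect to fix $(U^{\otimes n}\otimes I)|\Psi\rangle$ for every $U$. Hence $w_\nu=\mathrm{Tr}(\varrho\Pi_\nu)$. By Proposition 1, optimality requires $w_\nu=0$ unless $\nu$ is a maximizer.

A maximizer other than $\nu^*$ has $\nu_d\ge a$ and $\nu_1\ge a+2$, so it has at least $da+2$ boxes. This proves the first claim. It also proves the second, where $\nu^*=(1^n)$.

The diagram $(n)$ is never a maximizer, so $\varrho$ is orthogonal to the symmetric subspace. Every nonzero product vector has a nonzero symmetric component, which proves the third claim. ∎

### 3.5 Consequences

*Few uses*

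For $n\le d$ the sum (1.2) has the single term $\lambda=(1^a)$, $\eta=(1^{d-b})$. Therefore

$$\overline p_{\rm success}=1-\frac{\binom d{a+b}}{\binom da\binom db}. \tag{3.5}$$

One prepares a totally antisymmetric state and tests whether the output is still antisymmetric. For $a=b=1$ this is the value $(d+1)/2d$ of [2, 3].

For $a=b$ and $d\to\infty$, the optimal failure probability tends to $\binom{2a}a^{-1}\approx\sqrt{\pi a}\,4^{-a}$. At $d=4$ and $a=b=2$ it is $1/36$. Beyond the range of (3.5), formula (1.2) gives failure probabilities $1/15$ and $1/65$ for qutrits with $a=b=2$ and $a=b=3$.

*Optimal choice of resources*

For fixed $n$, all the numbers $\Theta_d(a,n-a)$ are coefficients of the single polynomial $G_{\nu^*}$. By (2.2) and the Jacobi–Trudi formula, they can be read off one $d\times d$ determinant.

Moreover, $D_{\nu^*}G_{\nu^*}$ is a character of $U(2)$, obtained by restriction along $W\mapsto W\otimes I_d$. Its coefficients are therefore symmetric and unimodal, and $a=\lfloor n/2\rfloor$ is an optimal division of the uses.

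*Many uses*

If $d$ divides $n$, then (1.2) reads

$$\Theta_d(a,b)=\sum_{\lambda\vdash a,\ \lambda_1\le N}D_\lambda^2 .$$

By the dual Cauchy identity, this is the mean square modulus $I_d(a;N)$ of the coefficient of $z^a$ in $\det(I+zW)^d$, for Haar random $W\in U(N)$. Keating, Rodgers, Roditty-Gershon and Rudnick [12] proved that

$$I_d(a;N)=\gamma_d(a/N)\,N^{d^2-1}+O_d(N^{d^2-2})\qquad(0\le a\le dN),$$

with the continuous piecewise polynomial function

$$\gamma_d(c)=\frac1{d!\,\prod_{p=1}^{d-1}(p!)^2}\int_{[0,1]^d}\delta\Big(\sum_p\tau_p-c\Big)\prod_{p<p'}(\tau_p-\tau_{p'})^2\,d\tau .$$

A use can always be discarded, so for $a\le b$ and any large $n$ we have $I_d(a;N-1)\le\Theta_d(a,b)\le I_d(a;N)$. Since $\gamma_d$ is Lipschitz,

$$\Theta_d(a,b)=\gamma_d\!\Big(\frac{da}n\Big)\Big(\frac nd\Big)^{d^2-1}+O_d\big(n^{d^2-2}\big). \tag{3.6}$$

For example, the polynomial listed in [12] gives $\gamma_3(3/2)=927/(128\cdot8!)$. The optimal failure probability for qutrits with $a=b$ is thus asymptotic to $\frac{729}{206}\,8!\,a^{-8}$.

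*Minimum-error comparison*

Suppose the channels are equal with prior probability $\eta_{\rm same}$ and independent otherwise. Ref. [4] shows that the best probability of a correct guess is

$$\max\Big\{1-\eta_{\rm same},\ 1-\frac{1-\eta_{\rm same}}{\Theta_d(a,b)}\Big\}.$$

Formula (1.2) makes this optimum explicit as well.

## 4 Conclusion

The antisymmetric test state for single uses is the first case of a general rule. For every dimension and every pair of use numbers, it is optimal to work in the sector of the balanced Young diagram. No ancilla is needed, while entanglement among the inputs of an optimal parallel experiment is unavoidable.

Theorem 1 treats only moves into the first shortest row, which suffices to find all maximizers. We have not proved that $\theta_\nu$ is monotone along the whole dominance order, and we leave open the analogous problem for three or more channels.

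# Appendices

## A Proof of Lemma 1

The matrix $\Gamma=(g_1,\dots,g_d)$ is upper unitriangular, and $B\Gamma$ is lower triangular with diagonal entries $\beta_i$. Let $w\in\mathcal H_\lambda\otimes(\mathbb C^d)^{\otimes h}$ be a highest weight vector. We call $w^0=(\langle\lambda|\otimes I)w$ its leading term. The vector $w$ is fixed by $\Gamma$, and $\langle\lambda|\pi_\lambda(B\Gamma)=\Delta_\lambda\langle\lambda|$. Hence

$$(\langle\lambda|\pi_\lambda(B)\otimes I)\,w=\Delta_\lambda\,\Gamma^{\otimes h}w^0 . \tag{A.1}$$

If $w^0=0$, the left side is a polynomial in $B$ that vanishes identically, and irreducibility gives $w=0$. So the map $w\mapsto w^0$ is injective.

*Part 1.* By injectivity, the highest weight vector $w_i$ of weight $\lambda+e_i$ can be normalized so that $w_i^0=e_i$. By (A.1),

$$\Delta_\lambda\,e_i^\dagger Xg_i=\langle\lambda,e_i|\,\pi_\lambda(B)\otimes X\,|w_i\rangle .$$

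Averaging turns $\pi_\lambda(B)\otimes X$ into $\sum_p\Phi_pP_p$, which proves the claim.

*Part 2.* For $h=2$, Pieri's rule shows that the highest weight vectors of weight $\lambda+e_i+e_j$ form a plane. Their leading terms lie in the span of $e_i\otimes e_j$ and $e_j\otimes e_i$. By injectivity one of them, $w$, has $w^0=e_i\otimes e_j$. By (A.1), the required average is

$$\sum_p\Phi_p\alpha_p,\qquad \alpha_p=\langle\lambda,e_j,e_i|\,P_p\otimes I\,|w\rangle .$$

Only $p=i,j$ contribute, and $\alpha_i+\alpha_j=\langle\lambda,e_j,e_i|w\rangle=0$.

Let $E_{pp'}$ be the generators of $\mathfrak{gl}(d)$. We use the standard Casimir identity

$$\Omega:=\sum_{p,p'}E_{pp'}\otimes e_{p'}e_p^\dagger=\sum_pc_pP_p .$$

Directly from the definition,

$$\Omega|\lambda,e_j\rangle=\lambda_j|\lambda,e_j\rangle+\sum_{p<j}E_{jp}|\lambda\rangle\otimes e_p .$$

For $p<j$, the lowering operator $E_{jp}$ acting on all three factors sends $|\lambda,e_p,e_i\rangle$ to

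$$E_{jp}|\lambda\rangle\otimes e_p\otimes e_i+|\lambda,e_j,e_i\rangle+\delta_{pi}|\lambda,e_i,e_j\rangle .$$

This vector is orthogonal to $w$, so its first term has overlap $-\delta_{pi}$ with $w$. It follows that $c_i\alpha_i+c_j\alpha_j=-1$. Thus $\alpha_j=-\alpha_i=1/(L_i-L_j)$.

*Part 3.* We may take $B$ diagonal. The projector $P_i$ preserves weights. In an orthonormal weight basis $\{\phi\}$ of $\mathcal H_\lambda$ we therefore get the stated form, with

$$M_l(\kappa)=\frac1{D_{\lambda+e_i}}\sum_\phi\kappa^{{\rm wt}(\phi)}\,\langle\phi,e_l|P_i|\phi,e_l\rangle .$$

The coefficients are nonnegative, and every entry of every weight is at least $\lambda_d$. Schur's lemma gives $M_l(1,\dots,1)=1/d\ne0$. ∎

## B Proof of the boundary formula (3.1)

For a matrix $Z$ of rational functions of $B$, put ${\rm div}\,Z=\sum_{p,p'}\partial Z_{pp'}/\partial B_{pp'}$. On Hermitian matrices these derivatives are constant complex combinations of real coordinate derivatives. Integration by parts gives

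$$\mathbb E[\rho^\epsilon\,{\rm div}\,Z]=-\epsilon\,\mathbb E\Big[\rho^\epsilon\,\mathrm{Tr}\big(Z(B-x)^{-1}+Z(B-y)^{-1}\big)\Big]. \tag{B.1}$$

For the two fields used below there is no boundary term when $\epsilon$ is large. Their integrands, computed below, are bounded by a constant times $\rho^{{\rm Re}\,\epsilon-1}$. Both sides are therefore analytic for ${\rm Re}\,\epsilon>0$, and (B.1) holds for every $\epsilon>0$. The vectors $g_p$ are smooth and bounded on the whole domain, because $B\ge xI$.

*Two divergences*

For $i\le j$ put $A=Bg_je_i^\dagger$. By (2.1), the first $j-1$ rows of $A$ and of $AB$ vanish. So $g_i$ and $g_j$ have zero derivative in both directions, and direct differentiation gives

$${\rm div}\,A=(d-j+1)\,e_i^\dagger g_j,\qquad {\rm div}(AB)=(2d-j+1)\,e_i^\dagger Bg_j .$$

The variation of $\Delta_\lambda$ is

$$\delta\log\Delta_\lambda=\sum_p\lambda_p\,\frac{g_p^\dagger\,\delta B\,g_p}{\beta_p}.$$

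It equals $\lambda_je_i^\dagger g_j$ for $\delta B=A$, and $\lambda_je_i^\dagger Bg_j$ for $\delta B=AB$. Since $L_j=\lambda_j+d-j+1$, we obtain

$${\rm div}(\Delta_\lambda A)=L_j\Delta_\lambda\,e_i^\dagger g_j,\qquad {\rm div}(\Delta_\lambda AB)=\delta_{ij}(L_j+d)\,\Delta_{\lambda+e_j}. \tag{B.2}$$

*First integration*

For addable $i$ take $Z=\Delta_\lambda Bg_ie_i^\dagger(B-y)$. By (B.2),

$${\rm div}\,Z=(L_i+d)\Delta_{\lambda+e_i}-yL_i\Delta_\lambda .$$

Since $B-x=(y-x)T$, the trace in (B.1) is $-x\Delta_\lambda e_i^\dagger T^{-1}g_i$ plus a bounded function. Put

$$S_i(\epsilon)=\epsilon\,\mathbb E\big[\rho^\epsilon\Delta_\lambda\,e_i^\dagger T^{-1}g_i\big].$$

Lemma 2 and the relation $C_{\lambda+e_i}=C_\lambda(L_i+d)/L_i$ give

$$G_{\lambda+e_i}-yG_\lambda=\frac{C_\lambda\,x}{L_i}\lim_{\epsilon\downarrow0}S_i(\epsilon). \tag{B.3}$$

*Second integration*

For addable $i<j$ put $\varphi=e_j^\dagger T^{-1}g_i$ and take $Z=\varphi\,\Delta_\lambda A(B-x)$. In the direction $\delta B=A(B-x)$ we have $\delta T^{-1}=-T^{-1}A$. Hence

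$$\delta\varphi=-e_j^\dagger T^{-1}Bg_j=-x\,e_j^\dagger T^{-1}g_j-(y-x).$$

Together with (B.2), this yields

$${\rm div}\,Z=-xL_j\Delta_\lambda\,(e_i^\dagger g_j)\,\varphi-x\Delta_\lambda\,e_j^\dagger T^{-1}g_j-(y-x)\Delta_\lambda .$$

On the right side of (B.1) we have

$$\mathrm{Tr}\,Z(B-x)^{-1}=\varphi\Delta_\lambda\,e_i^\dagger Bg_j=0,$$

$$\mathrm{Tr}\,Z(B-y)^{-1}=-y\,\varphi\Delta_\lambda\,e_i^\dagger(I-T)^{-1}g_j+O(|\varphi|).$$

Multiply (B.1) by $\epsilon$ and use $\mathbb E[\rho^\epsilon|\varphi|]=O(1/\epsilon)$. Parts 1 and 2 of Lemma 1, with $X=T^{-1}$, evaluate the first term of ${\rm div}\,Z$. The result is

$$-x\Big(L_j\frac{S_j-S_i}{L_i-L_j}+S_j\Big)=y\,\epsilon^2\,\mathbb E\big[\rho^\epsilon\Delta_\lambda\,\varphi\;e_i^\dagger(I-T)^{-1}g_j\big]+O(\epsilon).$$

The left side equals

$$-x\,\frac{L_iL_j}{L_i-L_j}\Big(\frac{S_j}{L_j}-\frac{S_i}{L_i}\Big).$$

Subtracting (B.3) for $i$ from (B.3) for $j$ now gives (3.1). ∎

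## C Proof of the correlation inequality (3.4)

We average over a torus that preserves the spectra of both $T$ and $T_{[k]}$. It is the torus of the Gelfand–Tsetlin system [13], taken for a hyperplane adapted to $f_m$. The constraint $0\le T\le I$ is spectral, so we absorb it into $\psi$ and use Lebesgue measure on all Hermitian matrices. Null sets are ignored.

Fix $T_{[k]}$, and hence the vectors $f_l$. Write the $\mathbb C^r$ component of $Tf_m$ as $\zeta e$, where $\zeta\in\mathbb C$ and $e$ is a chosen unit representative of a complex line. Lebesgue measure on $\mathbb C^r$ becomes a constant times $|\zeta|^{2r-2}\,d^2\zeta\,de$.

Fix $e$ and decompose $T$ with respect to $e^\perp\oplus\mathbb Ce$:

$$T=\begin{pmatrix}T'&\xi\\ \xi^\dagger&t\end{pmatrix}.$$

By the choice of $e$, the vector $f_m$ is an eigenvector of $T'$, and $|f_m^\dagger\xi|=|\zeta|$. Fix also $T'$ and $t$. The remaining variable $\xi$ carries the measure $|f_m^\dagger\xi|^{2r-2}d\xi$.

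Choose an orthonormal eigenbasis $h_1=f_m,h_2,\dots,h_{d-1}$ of $T'$, with eigenvalues $t'_p$, and write $\xi=\sum_p\xi_ph_p$. Independent rotations of the phases of the $\xi_p$ preserve the measure. They act on $T$ by unitary conjugations that fix $e$ and $T'$. Since $T_{[k]}$ is a compression of $T'$, they also preserve $\psi$. It therefore suffices to show that the phase average of $z_l\overline{z_m}$ is nonnegative.

When all $\xi_p\ne0$ we have $\tau_d<t'_p<\tau_1$. The eigenvector equations give

$$h_p^\dagger u=\frac{\xi_p\,(e^\dagger u)}{\tau_1-t'_p},\qquad h_p^\dagger v=\frac{\xi_p\,(e^\dagger v)}{\tau_d-t'_p}.$$

Put

$$z=(e^\dagger u)(v^\dagger e),\qquad \omega_p=\frac{|\xi_p|^2}{(\tau_1-t'_p)(t'_p-\tau_d)}>0 .$$

Both $|z|$ and $\omega_p$ are invariant under the phase rotations. As $f_m=h_1$ and $f_l\in e^\perp$,

$$z_m=-z\,\omega_1,\qquad z_l=-z\sum_{p,p'}\frac{\xi_p\overline{\xi_{p'}}\,(f_l^\dagger h_p)(h_{p'}^\dagger f_l)}{(\tau_1-t'_p)(t'_{p'}-\tau_d)} .$$

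The phase average of $z_l\overline{z_m}$ retains only the terms $p=p'$. It equals

$$|z|^2\,\omega_1\sum_p\omega_p\,|f_l^\dagger h_p|^2\ \ge\ 0 .\qquad∎$$
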